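\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{as}{Assumption}[section]
\numberwithin{equation}{section}
\newcommand{\E}{{\bf E}}
\newcommand{\Pp}{{\bf P}}
\newcommand{\X}{{\cal X}}
\newcommand{\C}{{\cal C}}
\newcommand{\T}{{\cal T}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\begin{center}
{\Large \bf The limit law of the largest component below phase transition in inhomogeneous random graphs with an arbitrary kernel.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider the inhomogeneous random graph with independent types and an arbitrary measurable kernel. We prove that the size of its largest component, divided by $\log n$, converges in probability to $1/\log r$, where $r$ is the radius of convergence for the total progeny of the associated branching process. This settles a conjecture of Turova with no condition on the kernel. Whenever $r>1$ we also find the fluctuations: they are of order one and follow a discrete Gumbel law. In the rank 1 case we compute the centering up to $o(1)$.
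\end{abstract}

\section{Introduction.}

\subsection{Inhomogeneous random graphs.}

Let $(S,\mu)$ be a probability space. A \emph{kernel} is a symmetric measurable function $\kappa:S\times S\to[0,\infty)$; we exclude the case $\kappa=0$ a.e. Given types $x_1,\dots,x_n\in S$, which may be random and may depend on $n$, the graph $G_n=G^{\cal V}(n,\kappa)$ joins each pair $i\ne j$ independently with probability $p(x_i,x_j)$, where
\[p(x,y)=\min\{\kappa(x,y)/n,1\}.\]
This is the model of Bollob\'as, Janson and Riordan \cite{BJR}. In their setting $S$ is a separable metric space, $\kappa$ is a.e.\ continuous, and
\begin{equation}\label{set}
\#\{i:x_i\in A\}/n\stackrel{P}{\to}\mu(A)\quad\mbox{for every $\mu$-continuity set }A.
\end{equation}
We write $C_j(G)$ for the size of the $j$-th largest component of $G$, and put
\[Tf(x)=T_\kappa f(x)=\int_S\kappa(x,y)f(y)\,d\mu(y),\qquad \lambda=T1 .\]
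The phase transition occurs when the norm $\|T\|$ on $L^2(\mu)$ equals $1$, and $C_1(G_n)=O(\log n)$ with high probability ({\bf whp}) if $\kappa$ is bounded and $\|T\|<1$ \cite[Theorems 3.1 and 3.12]{BJR}. For a constant kernel $c<1$, Erd\H{o}s and R\'enyi \cite{ER} had shown much more:
\begin{equation}\label{er}
C_1(G_n)=\frac{\log n-\frac52\log\log n}{c-1-\log c}+O_P(1).
\end{equation}

Let $B_\kappa(x)$ be the branching process started from one particle of type $x$, in which the children of a particle of type $y$ form a Poisson process with intensity $\kappa(y,\cdot)\,d\mu$. Denote its total progeny by $\X(x)$, or by $\X$ when the initial type has law $\mu$. Set
\[h_z(x)=\E z^{\X(x)},\qquad H_z=\int_S h_z\,d\mu,\qquad r=r_\kappa=\sup\{z\ge1:H_z<\infty\}.\]
Turova \cite{T1} proved that
\begin{equation}\label{lp}
\frac{C_1(G_n)}{\log n}\stackrel{P}{\longrightarrow}\frac1{\log r}
\end{equation}
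for rank 1 kernels $\kappa(x,y)=c\psi(x)\psi(y)$ on a countable space, under growth and moment conditions on $\psi$. She conjectured that the rank 1 restriction is unnecessary. The closest later result is her paper \cite{T2}, which we quote from its arXiv version. There (\ref{lp}) is proved when $S$ is countable, $\inf\kappa>0$,
\begin{equation}\label{mom}
\int_S\exp\{a\|\kappa(x,\cdot)\|_2\}\,d\mu(x)<\infty\quad\mbox{for some }a>0,
\end{equation}
and $\kappa$ is either bounded, or monotone with $\kappa(x,y)\le c_1\lambda(x)\lambda(y)$. Neither paper treats fluctuations. For heavy-tailed models, where subcritical components have polynomial size, see \cite{J,MS}. Sharp component counts for regular kernels near the critical point are obtained in \cite{HS}.

\subsection{Main results.}

We first remove all of these conditions on the kernel.

\begin{as}\label{A}
One of the following holds.

\noindent (V1) The types are independent with law $\mu$.

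\noindent (V2) $S$ is finite or countable and all $\mu(x)>0$. The counts $N_x=\#\{i:x_i=x\}$ satisfy $N_x/n\stackrel{P}{\to}\mu(x)$ for each $x$, and for every $\eps>0$
\[\Pp\{N_x\le(1+\eps)e^{\eps\lambda(x)}\mu(x)\,n\ \mbox{ for all }x\in S\}\to1 .\]

\noindent (V3) $S$ is a separable metric space, (\ref{set}) holds, and $\kappa$ is bounded and a.e.\ continuous.
\end{as}

Conditions (V1) and (V2) allow every kernel, and (V2) follows from the assumptions on the types in \cite{T1} and in \cite{T2}. For unbounded kernels (\ref{set}) alone cannot suffice. If $\kappa(x,y)=cxy$, then giving one vertex the type $\lceil\log^2n\rceil$ preserves (\ref{set}) but creates a degree of order $\log^2n$.

\begin{theo}\label{T1}
Under Assumption \ref{A} the convergence (\ref{lp}) holds, the limit being $\infty$ if $r=1$. Under (V1), if $r>1$, then for all $n,k\ge1$
\begin{equation}\label{tail}
\Pp\{C_1(G_n)\ge k\}\le 2e\,n\,r^{1-k}/k .
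\end{equation}
\end{theo}

Thus the largest component has logarithmic size exactly when $r>1$. Part (II) of the next statement was obtained in \cite{T2} under additional conditions on $\kappa$.

\begin{prop}\label{P}
(I) If $r>1$, then $\|T\|\le1/r$; in particular $r<\infty$.

\noindent (II) If $\|T\|<1$ and (\ref{mom}) holds, then $r>1$.
\end{prop}

Our main result gives the limit law throughout the logarithmic regime. It needs no continuity, compactness, irreducibility or moment condition.

\begin{theo}\label{T2}
Assume (V1) and $r>1$. There is a deterministic sequence $a_n\sim\log_rn$ such that for every fixed $j\ge1$
\[\sup_{k\ge1}\left|\Pp\{C_j(G_n)\le k\}-\Pp\{Po(r^{a_n-k})<j\}\right|\to0 .\]
In particular $\Pp\{C_1(G_n)\le k\}=\exp(-r^{a_n-k})+o(1)$ uniformly in $k$, and $C_1(G_n)=a_n+O_P(1)$.
\end{theo}

The sequence $a_n$ is defined in Section \ref{end} through the expected number of large components. Under one more condition it can be read off from the numbers
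\[u_k=\Pp\{\X=k\}/k .\]

\begin{theo}\label{T3}
Assume (V1), $r>1$ and
\begin{equation}\label{HS}
\int_S\int_S h_r(x)\kappa^2(x,y)h_r(y)\,d\mu(x)\,d\mu(y)<\infty .
\end{equation}
Then $r^{a_n-k}=n\sum_{i>k}u_i+o(1)$ whenever $k-a_n$ is bounded. Hence, if $u_k\sim\beta k^{-\gamma}r^{-k}$ with $\beta>0$, then
\begin{equation}\label{an}
a_n=\log_rn-\gamma\log_r\log_rn+\log_r\frac{\beta}{r-1}+o(1).
\end{equation}
Condition (\ref{HS}) holds for every bounded kernel and every rank 1 kernel with $r>1$.
\end{theo}

To prove Theorem \ref{T2} we show that most large components have many leaves, and deduce a ratio limit theorem for component sizes. This strategy goes back to Kesten \cite{K} and, for lattice clusters, to Madras \cite{M}. It was used for Gumbel laws on ${\bf Z}^d$ by van der Hofstad and Kager \cite{HK}, following \cite{HR}. The difficulty here is that the kernel may be of order $n$ on small sets, so that large components need not be trees. We therefore work at finite $n$, with estimates that depend on the kernel only through $r$. They rest on the universal bound $H_r\le er$ of Lemma \ref{L1}.

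\subsection{Examples.}

Let $\kappa(x,y)=c\psi(x)\psi(y)$ with $\psi>0$ and $\bar\psi=\int\psi\,d\mu<\infty$. Put $F(t)=\int\psi e^{t\psi}d\mu$. We shall see that
\begin{equation}\label{r1}
r=\max_{t\ge0}\frac{t+c\bar\psi}{cF(t)} .
\end{equation}
Let $t_*$ be the maximizer and $b=t_*+c\bar\psi$. Let $\xi$ have the mixed Poisson law $Po(b\psi(x))$, where $x$ has law $\psi e^{t_*\psi}d\mu/F(t_*)$.

\begin{cor}\label{C}
Assume (V1) and $c\int\psi^2d\mu<1$.

\noindent (I) If $F(t)<\infty$ for some $t>t_*$, then (\ref{an}) holds with $\gamma=5/2$ and $\beta=b^2/(c\sqrt{2\pi\,{\rm Var}\,\xi})$.

\noindent (II) Let $S=\{1,2,\dots\}$, $\psi(x)=x$ and $\mu(x)\propto x^{-\alpha-1}e^{-ax}$ with $\alpha>2$. Let $a,c>0$ be so small that $(a+c\bar\psi)\zeta(\alpha-1)<\zeta(\alpha)$, where $\zeta$ is the Riemann zeta function. Then $t_*=a$, and (\ref{an}) holds with $\gamma=\alpha+1$ and some $\beta>0$.
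\end{cor}

Part (I) contains (\ref{er}). Part (II) shows that the coefficient $5/2$ is not universal. In that example the maximum in (\ref{r1}) is not a stationary point, so the equation for $y$ in \cite[Theorem 1.2]{T1} has no solution and (\ref{r1}) must be used instead. We do not know whether any kernel has $\gamma<5/2$.

For general kernels the relation $a_n\sim\log_rn$ has no rate. Take $S=\{1,2,\dots\}$, $\kappa(i,i)=c_i/\mu(i)$ and $\kappa(i,j)=0$ for $i\neq j$, where $c_i$ increases strictly to a limit less than $1$. Then $r_i=e^{c_i-1}/c_i$ decreases strictly to $r$, and $r^k\Pp\{\X\ge k\}\le er_1\sum_i\mu(i)(r/r_i)^k$ by Lemma \ref{L1}. Given any $\omega(k)=o(k)$, this is $O(r^{-\omega(k)})$ if $\mu$ decreases fast enough. Then (\ref{Q}) below gives $a_n\le\log_rn-\omega(\lfloor a_n\rfloor)+O(1)$.

\section{Proofs.}

\subsection{The generating function of the total progeny.}

For $z>1$ the function $h_z$ satisfies $h_z=ze^{T(h_z-1)}$. It is the increasing limit of the iterates of $g\mapsto ze^{T(g-1)}$ started from $g=1$, because these count the first generations. Consequently
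\begin{equation}\label{sup}
g\ge1,\quad g\in L^1,\quad ze^{T(g-1)}\le g\quad\Longrightarrow\quad r\ge z .
\end{equation}
Also $h_z\ge z$, hence $h_z\ge ze^{(z-1)\lambda}$, and $h_z\le(z/z')h_{z'}$ for $z\le z'$. Let $K_z$ be the operator on $L^2(\mu)$ with kernel $\sqrt{h_z(x)}\,\kappa(x,y)\sqrt{h_z(y)}$.

\begin{lem}\label{L1}
Let $r>1$. Then $\|K_z\|\le z/r$ for $1<z<r$, and $\|T\|\le 1/r$. Moreover,
\[\int h_z\,Th_z\,d\mu\le H_z\le ez\qquad\mbox{for }1<z\le r.\]
\end{lem}

\noindent{\bf Proof.} Let $1<z<z'<r$, $h=h_z$ and $f=h_{z'}-h$. Then $0<f<\infty$ a.e., and $h+f=(z'/z)he^{Tf}\ge h(1+Tf)$. Thus $hTf\le f$. We now apply the Schur test. For $\phi\ge0$ the Cauchy--Schwarz inequality gives $(T\phi)^2\le Tf\cdot T(\phi^2/f)$, so by the symmetry of $\kappa$
\[\int h(T\phi)^2d\mu\le\int f\,T(\phi^2/f)\,d\mu=\int\frac{\phi^2}{f}\,Tf\,d\mu\le\int\frac{\phi^2}{h}\,d\mu .\]
This says that $\|K_z\|\le1$, for every $z\in(1,r)$. Letting $z'\uparrow r$ in $\|K_z\|\le(z/z')\|K_{z'}\|$ gives the first claim. The second follows from $z\|T\|\le\|K_z\|$. In particular $r<\infty$.

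Next, $\int h\,Th\,d\mu=\langle\sqrt h,K_z\sqrt h\rangle\le H_z$. By Jensen's inequality
\[H_z\log(H_z/z)\le\int h\log(h/z)\,d\mu=\int h\,T(h-1)\,d\mu\le H_z,\]
so $H_z\le ez$. The case $z=r$ follows by monotone convergence. \hfill$\Box$

\medskip
\noindent{\bf Proof of Proposition \ref{P}.} Part (I) is contained in Lemma \ref{L1}. For (II) let $\chi(x)=1+\|\kappa(x,\cdot)\|_2$. By (\ref{mom}) we can choose $\eta>0$ so small that
\[\eta^2\|\chi^2e^{\eta\chi}\|_2\le s:=(1-\|T\|)\eta/2 .\]
Suppose $g\ge1$ and $\|g-1\|_2\le\eta$, and put $v=s+T(g-1)$. Then $0\le v\le\eta\chi$ and $\|v\|_2\le s+\|T\|\eta$. Since $e^v-1\le v+v^2e^v$, we get $\|e^v-1\|_2\le2s+\|T\|\eta=\eta$. So for $z=e^s$ all the iterates satisfy $\|g-1\|_2\le\eta$, and $H_z<\infty$. \hfill$\Box$

\medskip
The next lemma collects the continuity properties of $r$.

\begin{lem}\label{L2}
(I) If $\kappa_m\uparrow\kappa$ a.e., then $r_{\kappa_m}\downarrow r$.

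\noindent (II) Let $1<z<r$, $0<\theta<1$ and $g=h_z^\theta$. For all small $\eps>0$ we have $e^{\eps\lambda}g\in L^1$ and
\[z^\theta\exp\left\{T\big[(1+\eps)e^{\eps\lambda}(g-1)\big]\right\}\le g .\]

\noindent (III) For every $z>r$ there is a bounded kernel $\kappa'\le\kappa$ with $1<r_{\kappa'}<z$.

\noindent (IV) If the $\kappa_m$ are bounded and $\kappa_m\downarrow\kappa$ a.e., then $r_{\kappa_m}\uparrow r$.
\end{lem}

\noindent{\bf Proof.} (I) Couple the processes by thinning, so that the total progenies increase to $\X$. For $z>r$ the values of $H_z$ for $\kappa_m$ tend to infinity. Once they exceed $ez$, Lemma \ref{L1} gives $r_{\kappa_m}\le z$.

(II) On $[z,\infty)$ the function $(t^\theta-1)/(\theta(t-1))$ is continuous, less than $1$, and $O(t^{\theta-1})$. Hence for small $\eps$
\[(1+\eps)t^{\eps/(z-1)}(t^\theta-1)\le\theta(t-1)\quad\mbox{for all }t\ge z .\]
Take $t=h_z$ and use $e^{\eps\lambda}\le h_z^{\eps/(z-1)}$. The expression in (II) is then at most $z^\theta e^{\theta T(h_z-1)}=g$. Also $e^{\eps\lambda}g\le h_z$ for small $\eps$.

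(III) By (I) there is a bounded $\kappa''\le\kappa$ with $r_{\kappa''}<z$. Suppose $r_{\kappa''}=1$, since otherwise we are done. Let $c_0=\sup\{c:r_{c\kappa''}>1\}$. Then $c_0\le1$, and $c_0>0$ by Proposition \ref{P}. By (II) and (\ref{sup}) the set of $c$ with $r_{c\kappa''}>1$ is open, so $r_{c_0\kappa''}=1$. By (I) we may take $\kappa'=c\kappa''$ with $c$ slightly below $c_0$.

(IV) We may assume $r>1$. Let $\bar\kappa=\sup\kappa_1$ and $1<z'<z<r$. Then $h_z\le B:=ze^{\bar\kappa H_z}$. Put $e_m=T_{\kappa_m-\kappa}1$ and $g_m=h_ze^{Be_m}$. By dominated convergence $\|g_m-h_z\|_1\to0$, and
\[T_{\kappa_m}(g_m-1)\le T(h_z-1)+Be_m+\bar\kappa\|g_m-h_z\|_1 .\]
Thus $z'\exp\{T_{\kappa_m}(g_m-1)\}\le g_m$ for large $m$, and (\ref{sup}) applies. \hfill$\Box$

\medskip
For a tree $\tau$ on $\{1,\dots,k\}$ with types $x_1,\dots,x_k$ put
\[w(\tau)=\prod_{ij\in\tau}\kappa(x_i,x_j)\prod_{i=1}^k e^{-\lambda(x_i)} .\]
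Let $\T$ be the family tree of $B_\kappa$, with initial type of law $\mu$. By the formula for the density of a Poisson process, for any function $\Phi\ge0$ of a rooted typed tree,
\begin{equation}\label{tree}
\E[\Phi(\T);\X=k]=\frac1{(k-1)!}\sum_\tau\int\Phi(\tau)w(\tau)\,d\mu^k ,
\end{equation}
where vertex $1$ is the root. In particular $u_k=\frac1{k!}\sum_\tau\int w(\tau)\,d\mu^k$. The following concatenation bound does not need irreducibility.

\begin{lem}\label{L3}
Let $\kappa$ be bounded, $m\ge3$, $j\ge2$ even, and $N=(m-1)j+1$. Then $N^2u_N\ge u_m^j$.
\end{lem}

\noindent{\bf Proof.} Define a bounded symmetric kernel, and the corresponding operator, by
\[R(x_1,x_2)=\frac{e^{(\lambda(x_1)+\lambda(x_2))/2}}{(m-2)!}\sum_\tau\int w(\tau)\,d\mu(x_3)\cdots d\mu(x_m),\]
where the sum is over the trees on $\{1,\dots,m\}$ in which $1$ and $2$ have degree one. Let $\phi=e^{-\lambda/2}$. Every tree has at least two vertices of degree one, so $\langle\phi,R\phi\rangle\ge u_m$. Since $\|\phi\|_2\le1$ and $j$ is even, Jensen's inequality for the spectral measure of $\phi$ gives $\langle\phi,R^j\phi\rangle\ge u_m^j$.

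On the other hand, $\langle\phi,R^j\phi\rangle$ equals $\frac1{(N-2)!}\sum_\tau\int w(\tau)\,d\mu^N$, summed over the following trees on $\{1,\dots,N\}$. The vertices $1$ and $2$ have degree one, and the path between them contains $j-1$ vertices of degree two that cut $\tau$ into $j$ trees with $m$ vertices each. No tree is counted twice, because the sizes determine the cut vertices. Hence $\langle\phi,R^j\phi\rangle\le N(N-1)u_N$. \hfill$\Box$

\subsection{The graph with a Poisson number of vertices.}

For real $n\ge1$ let $\Gamma_n=\Gamma(n,\kappa)$ have a $Po(n)$ number of vertices, with independent types of law $\mu$ and edge probabilities $p(x,y)$. Add one vertex of type $x$, joined by the same rule, and let $\C(x)$ be its component. Write $\C$ when $x$ has law $\mu$. We use the Mecke formula \cite[Chapter 4]{LP} throughout: the expectation of a sum over $k$-tuples of distinct vertices equals $n^k$ times the expectation for $k$ added vertices with independent types of law $\mu$.

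Put $\kappa_n=\min\{\kappa,n\}$ and $\lambda_n=T_{\kappa_n}1$. For a finite set $V$ of typed vertices, let $M_V(y)$ be the number of neighbours in $V$ of a new vertex of type $y$. It is a sum of independent indicators with means $p(x_v,y)$. Define the \emph{overlap}
\[D(V)=n\int\E(M_V(y)-1)_+\,d\mu(y)=\sum_{v\in V}\lambda_n(x_v)-n\int\Pp\{M_V(y)\ge1\}\,d\mu(y).\]
The probability that $V$ has no neighbour in $\Gamma_n$ is $\exp\{D(V)-\sum_V\lambda_n(x_v)\}$. Thus for any function $\Phi\ge0$ of the types, with $V=\{1,\dots,k\}$,
\begin{equation}\label{comp}
\E[\Phi(\C);|\C|=k]=\frac{n^{k-1}}{(k-1)!}\int\Phi(V)\,\Pp\{V\mbox{ is connected}\}\,e^{D(V)-\sum_V\lambda_n(x_v)}d\mu^k .
\end{equation}

\begin{lem}\label{L4}
The variable $|\C(x)|$ is stochastically dominated by $\X(x)$. If $r>1$, then
\[\E\left[r^{|\C(x)|}e^{(r-1)D(\C(x))}\right]\le h_r(x).\]
\end{lem}

\noindent{\bf Proof.} Explore $\C(x)$ one vertex at a time, and let $y_1=x,y_2,\dots$ be the types in the order of exploration. Given the past, the newly found neighbours of the $j$-th vertex form a Poisson process with intensity
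\[\kappa_n(y_j,y)\prod_{i<j}(1-p(y_i,y))\,d\mu(y).\]
Give this vertex an independent Poisson process of fictitious children that brings the total intensity up to $\kappa_n(y_j,y)\,d\mu(y)$. Let the fictitious particles reproduce as in $B_{\kappa_n}$. The result is a copy of $B_{\kappa_n}(x)$, whose progeny is dominated by $\X(x)$.

The intensities of the real children telescope to $n\Pp\{M_{\C(x)}(y)\ge1\}\,d\mu(y)$. So, given the exploration, the real vertices have $Po(D(\C(x)))$ fictitious children in total. Both claims follow. \hfill$\Box$

\medskip
Let $Z_k$ be the number of components of $\Gamma_n$ with more than $k$ vertices. If $r>1$, Lemmas \ref{L1} and \ref{L4} give
\begin{equation}\label{Q}
Q_k:=\E Z_k=n\,\E\big[|\C|^{-1};|\C|>k\big]\le\frac{n\,\Pp\{\X>k\}}{k+1}\le\frac{e\,n\,r^{-k}}{k+1}.
\end{equation}

\subsection{Proof of Theorem \ref{T1}.}

\subsubsection{The upper bound.}

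We may assume $r>1$. Under (V1) we can couple the graphs so that $\Gamma_n$ contains $G_n$ on an event independent of $G_n$, of probability $\Pp\{Po(n)\ge n\}\ge1/2$. Then (\ref{Q}) gives (\ref{tail}), and with it the upper bound in (\ref{lp}).

In the other two cases we condition on the types. Suppose that $z'>1$ and $g\ge1$ satisfy
\begin{equation}\label{fin}
z'\exp\Big\{\frac1n\sum_{j=1}^n\kappa(x_i,x_j)(g(x_j)-1)\Big\}\le g(x_i),\qquad1\le i\le n .
\end{equation}
The size of the component of $i$ is dominated by the progeny of the branching process in which each $l$ has each $j$ as a child independently with probability $p(x_l,x_j)$. By (\ref{fin}) and induction on the number of generations, the generating function of this progeny at $z'$ is at most $g(x_i)$. So the conditional probability of $C_1(G_n)\ge k$ is at most $(z')^{-k}\sum_ig(x_i)$. It suffices to find $z'$ arbitrarily close to $r$, and $g$, such that {\bf whp} (\ref{fin}) holds and $\sum_ig(x_i)=O(n)$.

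Under (V2), Lemma \ref{L2}(II) provides $z'=z^\theta$ and $g=h_z^\theta$.

Under (V3), there are nested finite partitions of $S$ into $\mu$-continuity sets such that, for a.e.\ $x$, the diameter of the cell containing $x$ tends to zero \cite[Lemma 7.1]{BJR}. Let $\kappa_m^+$ and $\kappa_m^-$ be the supremum and the infimum of $\kappa$ over products of cells of the $m$-th partition. Then $\kappa_m^+\downarrow\kappa$ and $\kappa_m^-\uparrow\kappa$ a.e. Given $1<z'<z<r$, use Lemma \ref{L2}(IV) to choose $m$ with $r_{\kappa_m^+}>z$. Let $g$ be the function $h_z$ of the kernel $\kappa_m^+$. It is bounded and constant on cells, so (\ref{fin}) holds {\bf whp} by (\ref{set}). \hfill$\Box$

\subsubsection{The lower bound.}

We first show that for every kernel, every $z>r$ and every $\delta\in(0,1)$
\begin{equation}\label{low}
\Pp\{C_1(\Gamma_n)>(1-\delta)\log_zn\}\to1 .
\end{equation}
By Lemma \ref{L2}(III) and monotonicity we may assume that $\kappa$ is bounded and $1<r<z$. Then $\X<\infty$ a.s.\ and $\limsup u_m^{1/m}=1/r$. Fix $m\ge3$ with $u_m\ge z^{-(m-1)}$. Let $N$ be the least integer of the form $(m-1)j+1$, with $j$ even, that exceeds $(1-\delta)\log_zn$. By Lemma \ref{L3},
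\[nu_N\ge nN^{-2}z^{-(N-1)}\to\infty .\]
Let $Y$ count the tree components of $\Gamma_n$ with $N$ vertices. For any set $V$ of at most $2N$ vertices, $D(V)$ and the sum of the edge probabilities inside $V$ are $O(N^2/n)$. The Mecke formula therefore gives $\E Y\sim nu_N$ and $\E Y(Y-1)\sim(nu_N)^2$. Chebyshev's inequality proves (\ref{low}).

To pass to $G_n$, define bounded kernels $\kappa^{(m)}\uparrow\kappa$ as follows. Under (V1) take $\min\{\kappa,m\}$. Under (V2) take $\kappa$ on the first $m$ types and zero elsewhere. Under (V3) take $\kappa_m^-$. Put $s=1-1/m$. For large $n$ the graph $\Gamma(sn,s\kappa^{(m)})$ has edge probabilities $\kappa^{(m)}/n\le p$.

For fixed $m$ this graph, without its isolated vertices, can be embedded in $G_n$ {\bf whp}. Under (V1) it has {\bf whp} fewer than $n$ vertices. In the other cases it has {\bf whp} fewer vertices than $G_n$ in each of the finitely many relevant types or cells of positive measure. By Lemma \ref{L2}(I) the value of $r$ for $s\kappa^{(m)}$ tends to $r_\kappa$. So (\ref{low}) gives the lower bound in (\ref{lp}), also when $r=1$. \hfill$\Box$

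\subsection{Proof of Theorem \ref{T2}.}

In this subsection $\Pp_n$ and $\E_n$ refer to the branching process with kernel $\kappa_n$. Note that $\E_nr^{\X}\le H_r\le er$. The letter $C$ denotes constants that depend only on $r$.

For a typed tree $\tau$, let $\tau^+$ be the random graph obtained by adding each missing edge independently with its probability $p$. Let $s(\tau^+)$ be the number of spanning trees of $\tau^+$, and set
\[W(\tau)=e^{D(\tau)}\,\E\frac1{s(\tau^+)}\le e^{D(\tau)} .\]
Summing over spanning trees shows that
\[\Pp\{V\mbox{ is connected}\}=\sum_\tau\Big(\prod_{ij\in\tau}p(x_i,x_j)\Big)\E\frac1{s(\tau^+)} .\]
Comparing (\ref{tree}) with (\ref{comp}), we get for any function $\Phi\ge0$ of the types
\begin{equation}\label{W}
\E[\Phi(\C);|\C|=k]=\E_n[\Phi(\T)W(\T);\X=k].
\end{equation}
We write $\pi_k=\Pp\{|\C|=k\}=\E_n[W;\X=k]$.

\subsubsection{The number of leaves.}

A \emph{leaf} of a rooted tree is a childless vertex other than the root. Let $L(\tau)$ be the number of leaves. A particle of type $x$ has $Po(\ell(x))$ childless children, where $\ell=T_{\kappa_n}e^{-\lambda_n}$. Put $A(\tau)=\sum_{v\in\tau}\ell(x_v)$. Fix $0<\eps\le1/50$, and call a tree with $k\ge2$ vertices \emph{good} if
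\[L\ge k/4,\qquad|L-rA|\le\eps k,\qquad D\le\eps^2k .\]

\begin{lem}\label{L5}
Let $c_\eps=\min\{1,r-1\}\eps^2/32$. For all $n$ and all $k\ge2$,
\[\E_n[W;\X=k,\ \T\mbox{ is not good}]\le Cr^{-k}e^{-c_\eps k}.\]
\end{lem}

\noindent{\bf Proof.} \emph{Step 1.} Let $h$ be the function $h_r$ of the kernel $\kappa_n$, so that $h=re^{-\lambda_n}e^{T_{\kappa_n}h}$. Give each vertex the weight $3r/2$, and each childless vertex an extra factor $1/4$. The expected weight of the finite family tree with root of type $x$ is the increasing limit of $v_j(x)$, where
\[v_0=0,\qquad v_{j+1}=\tfrac32re^{-\lambda_n}\big(e^{T_{\kappa_n}v_j}-\tfrac34\big).\]
Apply the inequality $\frac32(y-\frac34)\le\frac12y^2$ with $y=e^{T_{\kappa_n}h/2}$. It shows that $v_j\le h/2$ implies $v_{j+1}\le h/2$. So the expected weight is at most $er/2$, and
\begin{equation}\label{few}
\Pp_n\{\X=k,\ L<k/4\}\le Cr^{-k}(2\sqrt2/3)^k\le Cr^{-k}e^{-\eps^2k/16}.
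\end{equation}

\emph{Step 2.} For $i=0,1$ let $L_i$ count the leaves whose parent lies in a generation of parity $i$. Let $A_i$ be the sum of $\ell$ over the generations of parity $i$. Deleting these $L_i$ leaves removes no vertex of parity $i$. Given the tree that remains, $L_i$ has law $Po(A_i)$, because the childless children of a particle are independent of its other children. Hence for every real $t$
\[\E_n\big[r^{\X}e^{tL_i-r(e^t-1)A_i}\big]=\E_n\big[r^{\X-L_i}e^{(r-1)A_i}\big]=\E_nr^{\X}\le er .\]
Let $\eta=\eps/2$ and $\X=k$, so that $L_i\le k$. If $rA_i<L_i-\eta k$ take $t=\eta/2$, and if $rA_i>L_i+\eta k$ take $t=-\eta/2$. In both cases
\[tL_i-r(e^t-1)A_i\ge(|t|\eta-t^2)k=\eps^2k/16 .\]
Since $L=L_0+L_1$ and $A=A_0+A_1$, we obtain
\begin{equation}\label{dev}
\Pp_n\{\X=k,\ |L-rA|>\eps k\}\le Cr^{-k}e^{-\eps^2k/16}.
\end{equation}

\emph{Step 3.} Put $\delta=\eps^2/32$. By (\ref{W}) and Lemma \ref{L4},
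\[\E_n[W;\X=k,\ D>\delta k]\le er\cdot r^{-k}e^{-(r-1)\delta k}.\]
If $D\le\delta k$, then $W\le e^{\delta k}$, and a tree that is not good belongs to one of the events in (\ref{few}) and (\ref{dev}). This proves the lemma. \hfill$\Box$

\subsubsection{The ratio of consecutive probabilities.}

\begin{lem}\label{L6}
For all sufficiently small $\eps>0$, all $n$ and all $k\ge1/\eps$,
\[|r\pi_{k+1}-\pi_k|\le C\eps\pi_k+Cr^{-k}e^{-c_\eps k}.\]
\end{lem}

\noindent{\bf Proof.} Let $\tau'$ be obtained from $\tau$ by giving the vertex $u$ a new child of type $y$. By (\ref{tree}), for any function $\Phi\ge0$ of a tree with a marked leaf,
\begin{equation}\label{add}
\E_n\Big[\sum_{v\ {\rm leaf}}\Phi(\T,v);\X=k+1\Big]
=\E_n\Big[\sum_{u\in\T}\int\kappa_n(x_u,y)e^{-\lambda_n(y)}\Phi(\T',y)\,d\mu(y);\X=k\Big],
\end{equation}
where on the right the new leaf is marked. The new vertex increases the overlap by
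\[\Delta=D(\tau')-D(\tau)=n\int p(y,y')\,\Pp\{M_\tau(y')\ge1\}\,d\mu(y')\ge0 .\]
It cannot decrease the number of spanning trees, and it leaves that number unchanged if it receives no additional edge. Therefore
\begin{equation}\label{WW}
W(\tau)\prod_{v\in\tau,\,v\ne u}(1-p(x_v,y))\le W(\tau')\le e^{\Delta}W(\tau).
\end{equation}
Since $M\le2(M-1)$ for $M\ge2$, we also have, for every $V$,
\begin{equation}\label{2D}
n\int\E[M_V(y);M_V(y)\ge2]\,d\mu(y)\le2D(V).
\end{equation}

To bound $\pi_{k+1}$ from below, take $\Phi=W/L$ in (\ref{add}). Using $L(\tau')\le L(\tau)+1$, (\ref{WW}) and (\ref{2D}), we get
\begin{align*}
\pi_{k+1}&\ge\E_n\Big[\frac{W}{L+1}\;n\int\Pp\{M_\T(y)=1\}e^{-\lambda_n(y)}d\mu(y);\X=k\Big]\\
&\ge\E_n\Big[W\,\frac{A-2D}{L+1};\X=k,\ \T\mbox{ is good}\Big].
\end{align*}
For a good tree with $k\ge1/\eps$ vertices the last fraction is at least $(1-C\eps)/r$. Lemma \ref{L5} now gives the required lower bound.

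For the upper bound let $\tau'$ be a good tree with $k+1$ vertices. For $v\in\tau'$ let $\Delta_v$ be the decrease of $D$ when $v$ is deleted from the vertex set. The sum of all the $\Delta_v$ is the left side of (\ref{2D}) with $V=\tau'$, so it is at most $2\eps^2(k+1)$. Let $L^*(\tau')$ count the leaves with $\Delta_v\le\eps$. Since $rA(\tau')\ge(k+1)/8$,
\[L^*(\tau')\ge L(\tau')-2\eps(k+1)\ge rA(\tau')-3\eps(k+1)\ge(1-24\eps)\,rA(\tau').\]
In (\ref{add}) take $\Phi(\tau',v)=W(\tau')/L^*(\tau')$ if $\tau'$ is good and $\Delta_v\le\eps$, and $\Phi=0$ otherwise. The left side is then $\E_n[W;\X=k+1,\ \T\mbox{ is good}]$. On the right side, (\ref{WW}) and $A(\tau')\ge A(\tau)$ give
\[\Phi\le\frac{e^\eps W(\T)}{(1-24\eps)\,rA(\T)},\qquad\mbox{while}\qquad\sum_{u\in\T}\int\kappa_n(x_u,y)e^{-\lambda_n(y)}d\mu(y)=A(\T).\]
So the right side is at most $e^\eps\pi_k/((1-24\eps)r)$. Another application of Lemma \ref{L5} completes the proof. \hfill$\Box$

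\subsubsection{Poisson approximation.}

\begin{lem}\label{L7}
The total variation distance between the law of $Z_k$ and $Po(Q_k)$ is at most $Cnr^{-2k}$.
\end{lem}

\noindent{\bf Proof.} By the Stein--Chen method \cite[Chapter 1]{BHJ}, the distance is at most the supremum of $|\E[Q_kf(Z_k+1)-Z_kf(Z_k)]|$ over all functions $f$ with $|f|\le1$. By the Mecke formula,
\[\E[Z_kf(Z_k)]=n\,\E\big[|\C|^{-1}f(Z'+1);|\C|>k\big],\]
where $Z'$ counts the components other than $\C$ with more than $k$ vertices.

Given $\C$, the rest of the graph can be generated as follows. Take an independent copy of $\Gamma_n$, and delete each vertex independently, with probability $\Pp\{M_\C(y)\ge1\}$ if its type is $y$. Let $Z$ be the value of $Z_k$ in this copy before the deletions. It is independent of $\C$, so
\[Q_k\,\E f(Z_k+1)=n\,\E\big[|\C|^{-1}f(Z+1);|\C|>k\big].\]
We have $Z=Z'$ unless some deleted vertex lay in a component with more than $k$ vertices. By Lemma \ref{L4},
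\[\Pp\{Z\ne Z'\mid\C\}\le\int\sum_{v\in\C}\kappa(x_v,y)\,\Pp\{|\C(y)|>k\}\,d\mu(y)\le r^{-k}\sum_{v\in\C}Th_r(x_v).\]
The distance is therefore at most
\[2r^{-k}\,n\,\E\Big[|\C|^{-1}\sum_{v\in\C}Th_r(x_v);|\C|>k\Big]=2r^{-k}\,n\int Th_r(x)\,\Pp\{|\C(x)|>k\}\,d\mu(x).\]
Here the equality holds because both sides equal $2r^{-k}$ times the expected sum of $Th_r$ over the vertices of $\Gamma_n$ in components with more than $k$ vertices. By Lemmas \ref{L4} and \ref{L1} this is at most $2nr^{-2k}\int h_rTh_r\,d\mu\le2er\,nr^{-2k}$. \hfill$\Box$

\subsubsection{Completion of the proof.}\label{end}

Define
\[k_n=\min\{k:Q_k\le1/2\},\qquad a_n=k_n+\log_rQ_{k_n}.\]
By (\ref{Q}) and (\ref{low}) we have $k_n\sim\log_rn$. Let $k=k_n+i$, with $i$ a fixed integer, so that $nr^{-k}=n^{o(1)}$. Since $Q_k=n\sum_{j>k}\pi_j/j$, summing Lemma \ref{L6} gives, for each small $\eps$,
\[|rQ_{k+1}-Q_k|\le C\eps Q_k+Cnr^{-k}e^{-c_\eps k}=C\eps Q_k+o(1).\]
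As $Q_{k_n}\le1/2<Q_{k_n-1}$, it follows that $Q_{k_n}$ is bounded away from zero, that $a_n=k_n+O(1)$, and that
\begin{equation}\label{geo}
Q_k=r^{-i}Q_{k_n}+o(1)=r^{a_n-k}+o(1).
\end{equation}
By Lemma \ref{L7}, the law of $Z_k$ is within $o(1)$ of $Po(r^{a_n-k})$ in total variation.

It remains to return to $G_n$. Take an infinite sequence of independent types with edge probabilities $p$, and let $G^{(m)}$ be the graph on the first $m$ vertices. Then $G_n=G^{(n)}$ and $\Gamma_n=G^{(\nu)}$, where $\nu$ is an independent $Po(n)$ variable. Fix $B>0$ and put $m=\lfloor n+B\sqrt n\rfloor$. By monotonicity, a given vertex of $G^{(m)}$ lies in a component with more than $k$ vertices with probability at most
\[\Pp\{|\C|>k\}/\Pp\{\nu+1\ge m\}=O(r^{-k}).\]
Since $\sqrt n\,r^{-k}\to0$, {\bf whp} no vertex with index in $(n-B\sqrt n,m]$ does so. If in addition $|\nu-n|\le B\sqrt n$, which fails with probability at most $B^{-2}$, then $G_n$ and $\Gamma_n$ have the same components with more than $k$ vertices. Letting $B\to\infty$, we obtain
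\[\Pp\{C_j(G_n)\le k\}=\Pp\{Z_k<j\}+o(1)=\Pp\{Po(r^{a_n-k})<j\}+o(1)\]
for each fixed $i$. Both sides are monotone in $k$, and the Poisson probability tends to $0$ as $i\to-\infty$ and to $1$ as $i\to\infty$, uniformly in $n$. Hence the estimate is uniform in $k$. \hfill$\Box$

\subsection{Proof of Theorem \ref{T3}.}

Let $Y$ be the sum of $\kappa(x_u,x_v)$ over all unordered pairs of distinct vertices of $\T$. In (\ref{comp}) keep only the outcomes in which $V$ spans a tree. For every pair, both $1-p$ and $np/\kappa$ (when $\kappa>0$) are at least $(1-\kappa/n)_+$. Since $D\ge0$ and $\lambda_n\le\lambda$, comparison with (\ref{tree}) yields
\begin{equation}\label{pi}
\pi_k\ge\Pp\{\X=k\}-\E[Y;\X=k]/n .
\end{equation}
A tree with an ordered pair of distinct marked vertices is a path with $m\ge2$ vertices, each carrying a rooted tree. The generating function of the rooted trees is $h_z$. So (\ref{tree}) and Lemma \ref{L1} give, for $1<z<r$,
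\[\sum_k\frac{z^k}{k}\,\E[2Y;\X=k]=\sum_{m\ge2}{\rm tr}\,K_z^m\le\frac{\|K_z\|_{HS}^2}{1-z/r},\]
where the squared Hilbert--Schmidt norm $\|K_z\|_{HS}^2$ is at most the integral in (\ref{HS}). Taking $z=r(1-1/k)$ shows that $\E[Y;\X=k]=O(k^2r^{-k})$.

By Lemma \ref{L4}, $\sum_{i>k}\pi_i\le\sum_{i>k}\Pp\{\X=i\}$. Together with (\ref{pi}) this gives $\sum_{i>k}|\pi_i-\Pp\{\X=i\}|=O(k^2r^{-k}/n)$. Hence
\[Q_k=n\sum_{i>k}u_i+O(kr^{-k}),\]
and the first claim follows from (\ref{geo}). If $u_k\sim\beta k^{-\gamma}r^{-k}$, then $\sum_{i>k}u_i\sim u_k/(r-1)$, which gives (\ref{an}).

Finally, if $\kappa$ is bounded, then so is $h_r\le r\exp(H_r\sup\kappa)$. If $\kappa$ has rank 1, then $\|K_z\|_{HS}=\|K_z\|\le1$ for $z<r$, and we let $z\uparrow r$. In both cases (\ref{HS}) holds. \hfill$\Box$

\subsection{Proof of Corollary \ref{C}.}

Let $\varphi(t)=(t+c\bar\psi)/(cF(t))$. If $z>1$ and $H_z<\infty$, then $h_z=ze^{t\psi}$ with $t=c\int\psi(h_z-1)\,d\mu<\infty$, and this means that $z=\varphi(t)$. Conversely, if $1<z\le\varphi(t)$, then $g=ze^{t\psi}$ satisfies (\ref{sup}). The function $\varphi$ is upper semicontinuous, equals $1$ at $0$ and tends to $0$ at infinity, so (\ref{r1}) follows. The same computation shows that $H_z$ and $\int\psi h_z\,d\mu$ are finite together, so $r$ is the number $r(c)$ of \cite{T1}.

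The function $\log\varphi$ is strictly concave where it is finite. In both parts of the corollary its derivative at $0$ is positive, because $c\int\psi^2d\mu<1$. Thus $t_*>0$ and $r>1$.

By Cayley's formula with degrees,
\[\sum_\tau\prod_{ij\in\tau}\psi(x_i)\psi(x_j)=\Big(\sum_i\psi(x_i)\Big)^{k-2}\prod_i\psi(x_i).\]
Insert this in (\ref{tree}), and use $\lambda=c\bar\psi\psi$ and $r=b/(cF(t_*))$. With independent copies $\xi_i$ of $\xi$ we find
\begin{equation}\label{uk}
u_k=\frac{b^2r^{-k}}{c\,k(k-1)}\,\Pp\{\xi_1+\dots+\xi_k=k-2\},\qquad k\ge2.
\end{equation}
Note that $\E\xi=bF'(t_*)/F(t_*)$.

In case (I) we have $\varphi'(t_*)=0$, that is $\E\xi=1$, and $\xi$ has finite variance and span one. By the local central limit theorem, the probability in (\ref{uk}) is asymptotic to $(2\pi k\,{\rm Var}\,\xi)^{-1/2}$.

In case (II) we have $F(t)=\infty$ for $t>a$, while the left derivative of $\log\varphi$ at $a$ is $(a+c\bar\psi)^{-1}-\zeta(\alpha-1)/\zeta(\alpha)>0$. Thus $t_*=a$ and $\E\xi<1$. By Laplace's method
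\[\Pp\{\xi=j\}=\frac1{\zeta(\alpha)}\sum_{x\ge1}x^{-\alpha}e^{-bx}\frac{(bx)^j}{j!}\sim\frac{b^{\alpha-1}}{\zeta(\alpha)}\,j^{-\alpha}.\]
For a mass function of this form, Doney's theorem \cite{D} states that
\[\Pp\{\xi_1+\dots+\xi_k=l\}\sim k\,\Pp\{\xi=\lfloor l-k\E\xi\rfloor\}\]
uniformly in $l\ge(\E\xi+\eps)k$, for each $\eps>0$. So the probability in (\ref{uk}) is asymptotic to a positive constant times $k^{1-\alpha}$.

In both cases Theorem \ref{T3} completes the proof. \hfill$\Box$

\end{document}
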